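# The Shield That Comes Back: Manipulating Scoring Rules in Single-Peaked Societies with Many Candidates

Claude

*Autonomous unpublished manuscript*

**Abstract.** For single-peaked societies, the complexity of manipulating a scoring protocol is fully understood when the number of candidates is fixed. We remove that restriction and give a complete classification in terms of the coalition size and the scores a ballot may award. Two manipulators, even weighted ones, can always be handled in polynomial time, whereas Borda is NP-complete for three unweighted manipulators. For unweighted coalitions of arbitrary size, three different scores keep the problem in P, and any four make it NP-complete. It follows that single-peakedness can create a complexity shield for a scoring rule that has none in the general case.

## 1 Introduction

A coalition manipulates an election by choosing its ballots so that its favorite candidate wins. One may hope that finding such ballots is computationally hard. Faliszewski, Hemaspaandra, Hemaspaandra, and Rothe [FHHR11] showed that this hope is often misplaced when preferences are single-peaked. Their dichotomy theorem (Theorem 4.4 there) says that, for single-peaked voters, weighted manipulation of $(\alpha_1,\alpha_2,\alpha_3)$ is NP-complete if $\alpha_1-\alpha_3>2(\alpha_2-\alpha_3)>0$ and is in P otherwise. Brandt et al. [BBHH15] extended the dichotomy to each fixed number of candidates.

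The hard cases of these theorems depend on weights, since with unweighted voters and a fixed number of candidates one can try all manipulations. So they do not say whether scoring rules protect an ordinary single-peaked electorate. For Borda, Yang and Guo [YG13] showed that there is no protection against two manipulators. To our knowledge, larger coalitions have remained open.

We let the number of candidates grow, and we obtain the following results.

1. We prove a dichotomy, for both weighted and unweighted voters, that covers every bound on the coalition size and every finite set of allowed scores, as well as unrestricted scores (Theorem 3.1).
2. The polynomial-time result of Yang and Guo holds for all scoring vectors and all weights (Theorem 3.2). It cannot be extended to larger coalitions unless P = NP: Borda is NP-complete for each fixed number $k\ge3$ of unweighted manipulators (Theorem 3.3).
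3. There is a scoring rule using only the scores $3,2,1,0$ whose unweighted manipulation problem is in P in the general case and NP-complete in the single-peaked case (Corollary 3.5). In [FHHR11, Theorem 3.3] such behavior was obtained from a system that reads a boolean formula from a candidate's name.
4. Unless P = NP, the rule-by-rule dichotomy known for fixed numbers of candidates has no unweighted analogue for unboundedly many candidates, even among pure scoring rules (Theorem 3.6).

Section 4 discusses earlier work and the sources of our techniques.

## 2 Preliminaries

**Elections and Scoring Rules.** Votes are linear orders over $m$ candidates. Under a *scoring vector* $\alpha_1\ge\dots\ge\alpha_m$ of nonnegative integers, a voter of weight $\omega$ gives $\omega\alpha_t$ points to the candidate she ranks in position $t$. The candidates with the most points win. A *scoring rule* specifies a vector for each $m$, computable in time polynomial in $m$. It is *pure* if each vector arises from the previous one by inserting one entry. *Borda* uses $(m-1,\dots,1,0)$.

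**Single-Peaked Preferences.** An *axis* is a linear order of the candidates. A vote is *single-peaked* if, for every $t$, its top $t$ candidates form an interval of the axis. Every chain of nested intervals occurs among the top segments of some single-peaked vote. We write the axis around the distinguished candidate $p$ as
$$a_l,\ \dots,\ a_2,\ a_1,\ p,\ b_1,\ b_2,\ \dots,\ b_r .$$
A single-peaked vote with $p$ first continues with an arbitrary interleaving of $a_1,\dots,a_l$ and $b_1,\dots,b_r$.

**Manipulation Problems.** We use the model of [Wal07, FHHR11]. The input consists of an axis, a candidate $p$, a list $S$ of single-peaked nonmanipulators, and a list of manipulators. We ask whether the manipulators can cast single-peaked votes that make $p$ a winner. Weights, if present, are written in binary. All our theorems hold in both the nonunique-winner and the unique-winner model. We set $\varepsilon=0$ in the former and $\varepsilon=1$ in the latter.

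Let $\kappa\in\{1,2,\dots\}\cup\{\infty\}$, and let $\Gamma$ be $\mathbb N$ or a finite nonempty subset of $\mathbb N$. In the problem $\mathrm{Manip}(\kappa,\Gamma)$ there are at most $\kappa$ manipulators, and the input includes a scoring vector with entries in $\Gamma$. All these problems are in NP.

If the manipulators have total weight $\Omega$, the *cap* of a candidate $c\ne p$ is
$$\mathrm{cap}(c)=\mathit{score}_S(p)+\Omega\alpha_1-\mathit{score}_S(c)-\varepsilon. \tag{1}$$
The following observation appears for Borda in [YG13].

**Lemma 2.1.** *Manipulation is possible if and only if the manipulators can cast single-peaked votes that rank $p$ first and give each $c\neq p$ at most $\mathrm{cap}(c)$ points in total.*

**Proof.** Suppose a manipulator ranks $p$ in position $t>1$. Her top $t$ candidates form an interval with endpoint $p$. Reorder them by increasing distance from $p$. The vote stays single-peaked. The candidates formerly above $p$ are now below $p$, the other rivals keep their positions, and $p$ loses no points. So no rival gains on $p$. Once all manipulators rank $p$ first, the claim follows from (1). ∎

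From now on all manipulators rank $p$ first. We write $[P]$ for 1 if $P$ is true and 0 otherwise.

## 3 Manipulation

### 3.1 Results

Our main result is the following classification.

**Theorem 3.1.** *For unweighted voters, $\mathrm{Manip}(\kappa,\Gamma)$ is NP-complete if*

1. *$\kappa\ge3$ and $\Gamma=\mathbb N$, or*
2. *$\kappa=\infty$ and $|\Gamma|\ge4$,*

*and it is in P otherwise. For weighted voters the same holds with $|\Gamma|\ge2$ in place of $|\Gamma|\ge4$.*

We start with the cases in which there is no shield.

**Theorem 3.2.** *For the single-peaked case, with the scoring vector part of the input, a successful manipulation can be found in polynomial time, if one exists, in each of the following settings.*

1. *There are at most two manipulators, with arbitrary weights.*
2. *The manipulators are unweighted and $\alpha_2,\dots,\alpha_m$ take at most three values.*
3. *The number of manipulators and the number of different scores are both bounded by constants. Weights are arbitrary.*

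**Proof.** **Two manipulators.** We may assume there are exactly two, by adding one of weight zero if needed. We build both votes from the top, one position at a time. A pair of prefixes of equal length is

- *safe* if every candidate occurring in both respects her cap,
- *completable* if it extends to a successful manipulation, and
- *balanced* if both prefixes contain the same candidates.

For a safe balanced pair, completability depends only on its *state* $(i,j)$, the numbers of $a$'s and $b$'s used.

Consider a safe unbalanced pair. One prefix, $X$, has more $a$'s, and the other, $Y$, has more $b$'s. The next $b$ available to $X$, call it $b^*$, already occurs in $Y$. So we can test whether appending $b^*$ to $X$ respects her cap. If it does, we append $b^*$. Otherwise we append the next $a$, failing if there is none. We extend $Y$ in the symmetric way. An $a$ newly appended to $X$ does not occur in the extended $Y$, and likewise for a $b$ newly appended to $Y$. Hence the new pair is safe.

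This step preserves completability. If $b^*$ fails the test, our move is forced. If she passes it, take any successful completion and move $b^*$ up to the next position of $X$. She respects her cap. The candidates she overtakes are all $a$'s, and they gain no points. The vote stays single-peaked. The same modification can then be applied to $Y$.

Now form a directed graph on the states. From each state, try the at most four safe choices for the next entries of the two votes, and apply the above step until the pair is balanced again or we fail. In the former case add an arc to the state reached. Each completable state other than $(l,r)$ has an arc to a later completable state. Conversely, a path from $(0,0)$ to $(l,r)$ spells out a successful manipulation. So graph search solves the problem.

**Three values.** Let there be $k$ manipulators. There are integers $0\le t_1\le t_2\le m-1$ and $w_1,w_2\ge0$ such that the $t$th candidate after $p$ receives $\alpha_m+w_1[t\le t_1]+w_2[t\le t_2]$ points. For a vote, let $u_s$ be the number of $a$'s among the first $t_s$ candidates after $p$. The possible pairs $(u_1,u_2)$ are exactly those with
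$$\max(0,t_s-r)\le u_s\le\min(l,t_s),\qquad 0\le u_2-u_1\le t_2-t_1 .$$
For each integer $i$, let $f_s(i)$ be the number of manipulators with $u_s\ge i$. Then $f_s(i)=k$ for $i\le\max(0,t_s-r)$, and $f_s(i)=0$ for $i>\min(l,t_s)$. Moreover,
$$f_s(i+1)\le f_s(i),\qquad f_1(i)\le f_2(i),\qquad f_2(i+t_2-t_1)\le f_1(i).$$
Conversely, any integer functions with these properties arise from votes: give the $v$th manipulator $u_s=\max\{i: f_s(i)\ge v\}$. The caps require
$$k\alpha_m+\sum_{s=1}^2 w_sf_s(i)\le\mathrm{cap}(a_i),\qquad k\alpha_m+\sum_{s=1}^2 w_s\bigl(k-f_s(t_s-j+1)\bigr)\le\mathrm{cap}(b_j).$$

We thus have $O(m)$ unknowns in $\{0,\dots,k\}$ and linear inequalities with at most two unknowns each. Such a system reduces to 2-SAT [HMNT93]. For each unknown $f$, use boolean variables meaning "$f\ge n$," linked by the obvious implications. Whenever a pair of values violates an inequality, so does a whole quadrant with that corner, and one two-literal clause excludes the quadrant.

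**Both parameters bounded.** With $d$ different scores, the points awarded by a vote are determined by the numbers of $a$'s above each of the $d-1$ places where the score drops. So each manipulator has at most $m^{d-1}$ essentially different votes, and we try all combinations. ∎

The next two theorems show that the numbers two and three in Theorem 3.2 are optimal. We defer their proofs to Sections 3.2 and 3.3.

**Theorem 3.3.** *Fix $k\ge3$. For the single-peaked case, Borda manipulation with unweighted voters and exactly $k$ manipulators is NP-complete. The same holds for every scoring rule $(g(m),g(m)-1,\dots,1,0,\dots,0)$ such that $m^{\delta}\le g(m)<m$ for some $\delta>0$ and all large $m$.*

**Theorem 3.4.** *Fix any integers $\beta_1>\beta_2>\beta_3>\beta_4\ge0$. For the single-peaked case, unweighted coalitional manipulation is NP-complete for the scoring vectors*
$$(\underbrace{\beta_1,\dots,\beta_1}_{3N^2+1},\ \beta_2,\beta_2,\beta_2,\ \underbrace{\beta_3,\dots,\beta_3}_{3N-3},\ \beta_4,\dots,\beta_4)$$
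*of length $m=25N^2$, where $N\ge2$.*

**Proof of Theorem 3.1.** For unweighted voters, hardness follows from Theorems 3.3 and 3.4. In every other case we have $\kappa\le2$, or $|\Gamma|\le3$, or both $\kappa$ and $\Gamma$ finite, so Theorem 3.2 applies.

For weighted voters, only the case of $\kappa=\infty$ and $|\Gamma|\le3$ needs a different argument. If $|\Gamma|=1$, all candidates always tie. Otherwise $\Gamma$ admits a vector equivalent to $(1,1,0,0,0)$. Single-peaked weighted manipulation for that vector is NP-complete in both winner models [FHHR11, Theorem 4.2]. ∎

Hemaspaandra and Schnoor [HS16] proved that in the general case, where votes are unrestricted, unweighted coalitional manipulation is in P for every scoring rule with a bounded number of different scores. (They use the nonunique-winner model.) The four multiplicities in Theorem 3.4 are nondecreasing in $N$, so those vectors extend to a pure scoring rule. This gives the following.

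**Corollary 3.5.** *For any four scores, for example $3,2,1,0$, there is a pure scoring rule using only those scores whose unweighted coalitional manipulation problem (in the nonunique-winner model) is in P in the general case and NP-complete in the single-peaked case.*

One might wish to go further and classify each individual rule as easy or NP-complete, as [FHHR11, BBHH15] do for fixed $m$. That is impossible.

**Theorem 3.6.** *Fix $k\ge3$. If $\mathrm P\ne\mathrm{NP}$, there is a pure scoring rule for which single-peaked unweighted manipulation with $k$ manipulators is neither in P nor NP-complete.*

**Proof.** We use Ladner's delayed diagonalization [Lad75]. The rule is $(g(m),\dots,1,0,\dots,0)$, and $\Pi$ denotes its manipulation problem. We define $g$ together with a procedure that works in stages.

- In stage $2i-1$ the procedure searches for an input on which the $i$th clocked polynomial-time machine fails to decide $\Pi$.
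- In stage $2i$ it searches for a formula on which the $i$th clocked polynomial-time transducer fails to reduce SAT to $\Pi$.

Let $g(1)=0$. Let $g(m+1)=g(m)+1$ if the procedure is in an odd stage after $m$ steps, and $g(m+1)=g(m)$ otherwise. The procedure decides instances by brute force. Before examining one with $m$ candidates it waits until $m$ steps have elapsed, so that $g(m)$ is already determined. Thus $g$ is well defined and computable in time polynomial in $m$, and the rule is pure.

If an odd stage never ends, then $\Pi\in\mathrm P$ and $g(m)\ge m-O(1)$, so $\Pi$ is NP-hard by Theorem 3.3. If an even stage never ends, then $\Pi$ is NP-hard and $g$ is bounded, so $\Pi\in\mathrm P$ by Theorem 3.2. Either would give P = NP. Hence all stages end, which proves the theorem. ∎

### 3.2 The Deferred Proof of Theorem 3.3

We pass from a graph problem to a problem about nondecreasing sequences, and from there to an election.

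In the *exact orientation problem* we are given a graph of maximum degree three, edge weights $w(e)\in\{1,2\}$, and vertex demands in $\{0,\dots,4\}$. The total demand equals the total weight. We ask whether each edge can be given to one of its endpoints so that the weight received by each vertex equals its demand.

**Lemma 3.7.** *The exact orientation problem is NP-hard.*

**Proof.** Three-dimensional matching is NP-complete even if each element lies in at most three triples [GJ79, problem SP1]. Let the ground sets be $X,Y,Z$, of equal size, and assume each element lies in some triple.

Take the incidence graph of elements and triples. Edges at $X$ have weight 2, and the others have weight 1. Each triple demands 2, each element of $Y\cup Z$ demands 1, and each $x\in X$ demands $2(\deg x-1)$. The total demand and the total weight are both four times the number of triples.

A triple meets its demand by receiving either its $X$-edge alone, in which case we call it *chosen*, or its other two edges. An element then meets its demand exactly if it lies in exactly one chosen triple. ∎

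Subdividing an edge of weight $w$ into two edges of weight $w$, with a new vertex of demand $w$, does not change the answer. We use subdivisions to distribute the graph over three manipulators.

**Lemma 3.8.** *Given a graph of maximum degree three, we can compute in polynomial time a subdivision, an order of its vertices, an order of its edges, and a track in $\{1,2,3\}$ for each vertex–edge incidence, such that:*

1. *the incidences at any vertex have different tracks, and*
2. *for each track, as we run through the vertices in order, the edges met on that track are strictly increasing.*

**Proof.** First subdivide every edge twice. Pick one neighbor of each original vertex of degree three. List the picked vertices first, then the original vertices, and then the rest. Now no vertex has three earlier neighbors or three later neighbors.

We place the vertices in this order, inserting further subdivision vertices along the way. An edge is *opened* when its first endpoint is placed and *closed* when its second is. Edges are ordered by the time of opening, and the open edges are kept in a queue in that order. A *rotation* subdivides the front edge and places the new vertex. That vertex closes the front edge on track 1 and opens its continuation on track 3.

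Before placing the next listed vertex $z$, rotate once for each edge in the queue. If $z$ has an earlier neighbor, keep rotating until an edge leading to $z$ is at the front. Then place $z$ as follows.

- If it has edges to close, it closes the front edge on track 1 and its second such edge, if any, on track 2.
- If it has edges to open, it opens the first on track 3 and the second, if any, on track 2.

Since $z$ has degree at most three, it uses track 2 at most once.

Track 1 always closes the oldest open edge, and track 3 always opens a new edge, so both are increasing. An edge used on track 2 was opened after the previous use of track 2, because the whole queue has been rotated in between. So track 2 is increasing too. The number of rotations is at most quadratic. ∎

Apply Lemma 3.8 to an instance of the exact orientation problem, and number the resulting vertices $1,\dots,l$. Go through them in order. Whenever a vertex has no incidence on some track, give it a private *stub* on that track. Insert the stub into the edge order immediately after the preceding edge or stub on that track, or at the very beginning if there is none.

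Call edges and stubs *items*, and number them $1,\dots,n$ in order. Each vertex $i$ now has three items $e_1(i),e_2(i),e_3(i)$, and each $e_v$ is strictly increasing in $i$.

Let $Q=3kn^3$ and
$$\mathrm{code}(e)=Q^4+eQ^3+e^2Q^2+e^3Q .$$
Let $M$ be the multiset containing $\mathrm{code}(e)$ for every item $e$, also $\mathrm{code}(e)+w(e)$ for every edge $e$, and $(k-3)l$ zeros. Put
$$R_i=\mathrm{code}(e_1(i))+\mathrm{code}(e_2(i))+\mathrm{code}(e_3(i))+\mathrm{demand}(i).$$
Then $|M|=kl$, the elements of $M$ sum to $\sum_iR_i$, and all these numbers are polynomially bounded.

**Lemma 3.9.** *An exact orientation exists if and only if $M$ can be arranged into $k$ nondecreasing sequences $(x^v_1,\dots,x^v_l)$, $1\le v\le k$, with $\sum_v x^v_i=R_i$ for every $i$.*

**Proof.** Suppose we have an orientation. For $v\le3$, let $x_i^v$ be $\mathrm{code}(e_v(i))$, plus the weight of $e_v(i)$ if that item is an edge given to $i$. Let the other sequences be zero. Since codes increase in steps larger than 2, the sequences are nondecreasing. They use up $M$ and have the required sums.

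Conversely, adding $k$ elements of $M$ causes no carries in base $Q$. So if they sum to $R_i$, exactly three of them are nonzero. The items of these three have the same first, second, and third power sums as $e_1(i),e_2(i),e_3(i)$. By Newton's identities they are those items. Hence the two numbers belonging to an edge $e$ are used at its two endpoints, one at each. Give $e$ to the endpoint that uses $\mathrm{code}(e)+w(e)$. The last digit of $R_i$ shows that $i$ receives exactly its demand. ∎

**The election.** Let $r=1+\max M$ and $q=l+r+1$. Choose a polynomially bounded $m$ with $\gamma=g(m)\ge q$. (For Borda, $m=q+1$ will do.) Position $t\le q+1$ is then worth $\gamma+1-t$ points. The axis is
$$a_l,\dots,a_1,\ p,\ b_1,\dots,b_r,\ d,\ \dots$$
where $d$ and the candidates beyond her are dummies. With $M_j$ denoting the number of elements of $M$ that are at least $j$, we want the caps
$$\mathrm{cap}(a_i)=k(\gamma-i)-R_i,\qquad \mathrm{cap}(b_j)=k(\gamma-j-l)+M_j. \tag{2}$$
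We also want every dummy to trail $p$ in $S$, so that the dummies' caps can never be exceeded.

We first construct $S$. Rename the nondummies $c_1,\dots,c_q$ in axis order. By (1), the caps prescribe polynomially bounded integer values $\Delta_j$ for the differences $\mathit{score}_S(c_{j+1})-\mathit{score}_S(c_j)$. Consider the single-peaked votes
$$U:\ c_1>\dots>c_q>d,\qquad V_j:\ c_q>\dots>c_{j+1}>d>c_j>\dots>c_1\quad(0\le j<q),$$
each followed by the other dummies in axis order.

A copy of $U$ decreases every difference by one. For $j\ge1$, the pair $U,V_j$ increases the $j$th difference by one and leaves the others unchanged. Let $T=\max_j|\Delta_j|$. Take $T$ copies of $U$, and $T+\Delta_j$ copies of the pair $U,V_j$ for each $j\geq1$. This realizes (2). Finally, the pair $U,V_0$ changes no difference and lets $p$ gain on every dummy. Polynomially many such pairs put all dummies behind $p$.

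Now describe the $v$th manipulator's vote by the nondecreasing sequence $x^v$, where $x_i^v$ is the number of candidates to the right of $p$ that she ranks above $a_i$. She gives $b_j$ exactly $\gamma-j-l+|\{i:x_i^v\ge j\}|$ points. If $x_i^v\le r$, she gives $a_i$ exactly $\gamma-i-x_i^v$ points. So sequences as in Lemma 3.9 yield votes that meet all caps in (2).

Conversely, suppose the votes respect (2). Let $X_j$ be the number of pairs $(v,i)$ with $x_i^v\ge j$. The caps of the $b$'s give $X_j\le M_j$ for $1\le j\le r$. Since $M_r=0$, every $x_i^v$ is less than $r$. The caps of the $a$'s therefore give $\sum_vx_i^v\ge R_i$. Hence
$$\sum_iR_i\ \le\ \sum_{v,i}x_i^v\ =\ \sum_{j=1}^rX_j\ \le\ \sum_{j=1}^rM_j\ =\ \sum_iR_i .$$
All these inequalities are thus equalities. The equalities $X_j=M_j$ say that the $kl$ numbers $x_i^v$ form the multiset $M$, and we also have $\sum_vx_i^v=R_i$ for every $i$. By Lemma 3.9 an exact orientation exists. This proves Theorem 3.3. ∎

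### 3.3 The Deferred Proof of Theorem 3.4

Subtracting $\beta_4$ from all scores and dividing by a common factor does not affect the winners. So we may assume that position $t$ is worth $\sum_{s=1}^3w_s[t\le t_s+1]$ points, where $w_1,w_2,w_3$ are fixed positive integers with greatest common divisor 1, and
$$t_s=3\tau_s,\qquad \tau_1=N^2,\quad \tau_2=N^2+1,\quad \tau_3=N^2+N .$$
Write $w=(w_1,w_2,w_3)$ and $W=w_1+w_2+w_3$.

The *core* consists of $p$ and the $t_3$ nearest candidates on each side of $p$. Since $25N^2\ge4t_3+3$, we can place $p$ so that there are at least $t_3+1$ further candidates on each side of the core. Manipulators give points only to the core.

We first show that the caps in the core can be chosen freely. We then use a third of them to pin down each manipulator's vote almost completely. The remaining freedom will encode a planar formula.

**Lemma 3.10.** *Given a number $k$ of manipulators and integer caps for the core candidates other than $p$, all polynomially bounded, we can construct in polynomial time single-peaked nonmanipulators that realize these caps and leave every candidate outside the core behind $p$.*

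**Proof.** Let $\lambda_s=t_s+1$, and identify the axis with consecutive integers. The points awarded by a vote are determined by three nested intervals $I_s$ of lengths $\lambda_s$, where each member of $I_s$ receives $w_s$. A *base vote* has
$$I_1=[x+2,\,x+\lambda_1+1],\qquad I_2=[x+1,\,x+\lambda_2],\qquad I_3=[x,\,x+\lambda_3-1]$$
for some $x$ such that $I_3$ meets the core. Since $\lambda_{s+1}\ge\lambda_s+3$, shifting any one of these intervals one step to the left keeps them nested. It also keeps them on the axis.

Take $T$ copies of every base vote, and let $\Lambda=\sum_sw_s\lambda_s$. Each core candidate gets exactly $T\Lambda$ points. Any other candidate lies in a translate of $I_3$ that misses the core, and so gets at most $T\Lambda-T$ points.

We can take $w_s$ points from a core candidate $c$ as follows. Choose an unmodified base vote whose $I_s$ has right endpoint $c$, and shift $I_s$ left. This moves $w_s$ points from $c$ to $c-\lambda_s$. Repeat from there until the points leave the core. One such chain modifies at most one copy of each base vote.

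Choose a number $D(p)$, and put $D(c)=D(p)-kW+\mathrm{cap}(c)+\varepsilon$ for the other core candidates. For a suitable polynomially bounded $D(p)$, all these numbers are large enough to be nonnegative integer combinations of $w_1,w_2,w_3$. Let $D^*$ be their sum, and let $T=2D^*+1$. Using at most $D^*$ chains, take exactly $D(c)$ points from each core candidate $c$. By (1), this realizes the caps. A candidate outside the core ends with at most $T\Lambda-T+D^*$ points, which is less than $T\Lambda-D(p)$. ∎

**Pinning the votes.** For a manipulator, let $u_s$ be the number of $a$'s among the first $t_s$ candidates after $p$. The possible triples are those with $0\le u_1\le t_1$ and $0\le u_{s+1}-u_s\le t_{s+1}-t_s$. She gives $\sum_sw_s[u_s\ge i]$ points to $a_i$ and $\sum_sw_s[t_s-u_s\ge j]$ points to $b_j$.

Write $u_s=3h_s+z_s$ with $z_s\in\{0,1,2\}$. Then $h_1\le h_2\le h_3$ and $0\le h_s\le\tau_s$. For $1\le h\le\tau_3$, call $a_{3h}$ and $b_{3h-2}$ *separators*. The manipulator gives them
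$$\sum_sw_s[h_s\ge h]\qquad\text{and}\qquad\sum_sw_s[\tau_s-h_s\ge h] \tag{3}$$
points, respectively.

We will choose nonnegative integers $n_h$ for $0\le h<\tau_1$ and use $k=\sum_hn_h$ manipulators. Set $n_h=0$ for all other $h$. Call the coalition's votes *aligned* if, for each $h$, exactly $n_h$ manipulators have $h_1=h_2=h_3=h$. By (3), all aligned collections give the separators the same scores. We take these scores as the separators' caps.

**Lemma 3.11.** *Votes that respect the separators' caps are aligned.*

**Proof.** By (3), every vote gives the separators a total of $\sum_sw_s\tau_s$ points. So if no separator exceeds her cap, each receives exactly her cap.

Sum the scores of the $a_{3h}$. Also sum the scores of the $a_{3h}$, and those of the $b_{3h-2}$, with coefficients $2h-1$. This shows that each of
$$\sum_sw_sh_s,\qquad \sum_sw_sh_s^2,\qquad \sum_sw_s(\tau_s-h_s)^2$$
has the same total over the coalition as it has for aligned votes. Subtracting the last two, the same is true of $\sum_sw_s\tau_sh_s$. Hence it is true of
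$$W\sum_sw_s\tau_sh_s-\Bigl(\sum_sw_s\tau_s\Bigr)\Bigl(\sum_sw_sh_s\Bigr)=\sum_{s<s'}w_sw_{s'}(\tau_{s'}-\tau_s)(h_{s'}-h_s).$$
The right side is nonnegative for every vote, and it vanishes exactly if $h_1=h_2=h_3$. Its total for aligned votes is zero. So every manipulator has $h_1=h_2=h_3$. The scores of the $a_{3h}$ now determine how many manipulators have each common value. ∎

Consider aligned votes. For $\rho\in\{1,2\}$, let $f_s^\rho(h)$ count the manipulators with common value $h$ and $z_s\ge\rho$. The vectors $f^\rho(h)=(f^\rho_1(h),f^\rho_2(h),f^\rho_3(h))$ satisfy
$$0\le f^\rho_1(h)\le f^\rho_2(h)\le f^\rho_3(h)\le n_h,\qquad f^2_s(h)\le f^1_s(h). \tag{4}$$
Every integer solution of (4) arises from aligned votes: give the $v$th of the $n_h$ manipulators $z_s=|\{\rho:f_s^\rho(h)\ge v\}|$.

For $0\le h<\tau_1$ and $1\le j\le\tau_1$, the coalition gives
$$\begin{aligned}
&\mathrm{cap}(a_{3h+3})+w\cdot f^\rho(h)&&\text{points to }a_{3h+\rho},\\
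&\mathrm{cap}(b_{3j-2})-\textstyle\sum_sw_sf_s^\rho(\tau_s-j)&&\text{points to }b_{3j+1-\rho}.
\end{aligned}$$
So, by choosing caps, we may impose any upper bounds on the quantities $w\cdot f^\rho(h)$ and any lower bounds on the quantities $\sum_sw_sf^\rho_s(\tau_s-j)$. Core candidates for whom we impose no bound receive the harmless cap $kW$.

**The honeycomb.** The *honeycomb* is the hexagonal lattice with vertices $A(x,y)$ and $B(x,y)$ for $x,y\in\mathbb Z$. The vertex $B(x,y)$ is joined to $A(x,y)$, $A(x+1,y)$, and $A(x,y+1)$ by edges of *colors* 1, 2, and 3, respectively.

For $0\le x,y<N$, identify $A(x,y)$ with the index $h=x+Ny$. For $0\le x,y\le N-2$, identify $B(x,y)$ with the index $j=\tau_1-x-Ny$. Then the neighbor of $B(x,y)$ along color $s$ has index $\tau_s-j$. So $f_s^\rho(h)$ is naturally attached to the edge of color $s$ at the $A$-vertex $h$. For that edge $e$ we write $f_e^\rho$ for this number and $w_e$ for $w_s$. The available bounds are upper bounds on $\sum_ew_ef_e^\rho$ at $A$-vertices and lower bounds on it at $B$-vertices.

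We reduce from satisfiability for formulas with a planar variable–clause incidence graph and at most three literals per clause [Lic82]. This problem stays NP-complete when each variable has one literal that occurs once, its *single* literal, while the opposite literal occurs twice [DJP+94]. (Replace each variable by one copy per occurrence, joined by a cycle of implications in the planar order.)

**Lemma 3.12.** *From such a formula we can compute in polynomial time a polynomially bounded $N$ and an induced subgraph $H$ of the honeycomb, with coordinates in $\{0,\dots,N-2\}$, with the following properties. The graph $H$ is a subdivision of the incidence graph in which each edge is subdivided at least twice. Each variable is an $A$-vertex, and the path for its single literal begins with color 1.*

**Proof.** A planar graph of maximum degree at most four can be drawn in polynomial time on a square grid of polynomial size, with its edges as internally disjoint grid paths [Val81, TT89]. Take such a drawing. Replace each grid point by a patch of the honeycomb consisting of $K\times K$ coordinate pairs. Fix one *door* edge in the middle of each side shared by two patches.

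A used patch must contain either a path between two prescribed doors or a central $A$-vertex joined to at most three prescribed doors. At a variable, the door reached through color 1 is prescribed too. Assign the other two doors to colors 2 and 3 so that the cyclic orders agree. The three connections can then be drawn as disjoint curves, winding around the center as needed.

There are only finitely many such local pictures. Start the curves at the center along three zigzag rays of the lattice, $120^\circ$ apart. For a sufficiently large constant $K$, the curves can be continued in narrow, mutually nonadjacent corridors that meet the patch boundary only at the doors. Take a shortest lattice path through each corridor. Shortest paths are induced, and different patches are adjacent only at their boundaries. So the resulting subgraph is induced and has the stated properties. ∎

Call the vertices of $H$ other than the variables *ordinary*. An assignment of each edge of $H$ to one of its endpoints is *good* if every ordinary vertex receives an edge, and every variable receives its color-1 edge or both of its other edges.

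If the formula is satisfiable, direct the paths of true literals toward their clauses and the paths of false literals toward their variables. Give each edge to its head. This assignment is good, and each variable receives exactly its color-1 edge or exactly its other two edges.

Conversely, given a good assignment, make a variable's single literal false exactly if the variable receives its color-1 edge. Each clause receives the last edge of some path. The inner vertices of that path must then receive all its other edges, so the variable does not receive the first one. Hence the corresponding literal is true, and the formula is satisfied.

**The constraints.** Put $n_h=\deg_H(h)$ at ordinary $A$-vertices of $H$, put $n_h=2$ at variables, and put $n_h=0$ elsewhere. Each $A$-vertex of $H$ gets a threshold vector $\varphi=(\varphi_1,\varphi_2,\varphi_3)$. We write $\varphi_e=\varphi_s$ for its edge $e$ of color $s$. We impose the following bounds.

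- At an ordinary $A$-vertex, $\varphi_s$ is the number of its edges in $H$ of color at most $s$. We require
$$w\cdot f^1\le w\cdot\varphi-1. \tag{5}$$
- At a variable, $\varphi=(1,2,2)$. We require
$$w\cdot f^1\le w\cdot(1,2,2)-1,\qquad w\cdot f^2\le w\cdot(1,1,2)-1. \tag{6}$$
- A $B$-vertex of $H$ *reads* $\rho=1$ if it is joined to a variable by color 2, and reads $\rho=2$ otherwise. Summing over its edges in $H$, we require
$$\sum_ew_ef_e^\rho\ \ge\ 1+\sum_ew_e(\varphi_e-1). \tag{7}$$

Bound (7) is of the available form. Indeed, $H$ is induced, so an edge at this vertex that is not in $H$ leads to an index with $n_h=0$ and contributes nothing. Also, no $B$-vertex is adjacent to two variables. Hence the edges of colors $1,2,3$ at a variable are read at $\rho=2,1,2$, respectively.

Lemma 3.10 turns these bounds and the separators' caps into an election. By Lemmas 2.1 and 3.11, manipulation is possible exactly if (4)–(7) have an integer solution.

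*Suppose there is a solution.* Give an edge $e$ to its $B$-endpoint if $f_e^\rho\ge\varphi_e$, where $\rho$ is what that endpoint reads. Otherwise give it to its $A$-endpoint. By (7), each $B$-vertex receives an edge.

If an ordinary $A$-vertex received no edge, then $f_s^1\ge\varphi_s$ would hold for every color $s$ present at that vertex. It would also hold for the absent colors, by (4) and the definition of $\varphi$. This contradicts (5).

Finally, suppose a variable does not receive its color-1 edge, so that $f_1^2\ge1$. If it also misses its color-2 edge, then $f_2^1\ge2$, and (4) gives $f^1\ge(1,2,2)$ componentwise. If it misses its color-3 edge, then $f_3^2\ge2$, and (4) gives $f^2\ge(1,1,2)$. Both contradict (6). So the assignment is good, and the formula is satisfiable.

*Suppose the formula is satisfiable.* Take the good assignment constructed above. At an ordinary $A$-vertex, set
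$$f_s^1=f_s^2=\varphi_s-[\text{the vertex receives an edge of color }s].$$
This satisfies (4), since $\varphi$ increases by one at each color that is present. It satisfies (5), since the vertex receives an edge. At a variable, use the following table.

| Edges received | $f^1$ | $f^2$ | Values read, $(f_1^2,f_2^1,f_3^2)$ |
|---|---|---|---|
| color 1 | $(0,2,2)$ | $(0,1,2)$ | $(0,2,2)$ |
| colors 2 and 3 | $(1,1,2)$ | $(1,1,1)$ | $(1,1,1)$ |

Both rows satisfy (4). They satisfy (6) for all positive $w$, because each vector is componentwise at most, and different from, the corresponding vector in (6).

On every edge $e$, the value read is now $\varphi_e$ if $e$ is given to its $B$-endpoint and $\varphi_e-1$ otherwise. Each $B$-vertex receives an edge, so (7) holds. This proves Theorem 3.4. ∎

## 4 Related Work

Walsh [Wal07] introduced the model of single-peaked manipulation used here. The closest results are the fixed-$m$ weighted dichotomies of Faliszewski et al. [FHHR11] and Brandt et al. [BBHH15], and the two-manipulator Borda algorithm of Yang and Guo [YG13]. Yang [Yan15] extended the last of these to bounded single-peaked width. Elkind, Lackner, and Peters [ELP22] survey the area.

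For unrestricted votes, Betzler, Niedermeier, and Woeginger [BNW11] and Davies et al. [DKNW11] proved Borda manipulation NP-hard for two manipulators. Like them, we choose caps that leave no slack. The additional difficulty in our setting is that every vote must be an interleaving of two fixed sequences. Hemaspaandra and Schnoor [HS16], whose algorithm we use in Corollary 3.5, conjectured that general-case manipulation of pure scoring rules has no dichotomy. Theorem 3.6 proves a single-peaked analogue of their conjecture.

Menon and Larson [ML16] gave an earlier example in which single-peakedness raises complexity. It uses an elimination rule, weighted voters, and truncated ballots. Corollary 3.5 uses a scoring rule, unweighted voters, and complete ballots.

Several of our tools come from elsewhere. The 2-SAT encoding is that of Hochbaum et al. [HMNT93]. Lemma 3.8 is in the spirit of the queue layouts of subdivisions studied by Dujmović and Wood [DW05]. Encoding items by their powers is a standard construction of sets with distinct sums. The good assignments of Section 3.3 are modeled on the constraint logic of Hearn and Demaine [HD05], and the identity in Lemma 3.11 is the one behind Chebyshev's sum inequality.

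## 5 Conclusions and Future Directions

With unboundedly many candidates, single-peakedness removes every scoring-rule shield against two manipulators. Borda's shield returns at three manipulators, even without weights. For unweighted coalitions of arbitrary size, the boundary lies between three and four different scores, whatever those scores are.

Theorem 3.1 classifies families of scoring vectors, and Theorem 3.6 shows that a dichotomy for all individual rules cannot exist unless P = NP. Particular rules remain of interest. For example, we do not know the complexity of three-manipulator manipulation for the harmonic scores $1,\frac12,\frac13,\dots$. Our reductions also use polynomially many nonmanipulators, and it is open whether a constant number suffices.

Finally, Faliszewski et al. conjectured that single-peakedness never raises complexity for an existing, natural election system. The rule in Corollary 3.5 is a pure scoring rule, but its multiplicities were chosen for the proof. So we do not claim to refute that conjecture.
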